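\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\SV}{\textup{(SV$_\gamma$)}}
\DeclareMathOperator{\sgn}{sgn}

\title[Self-Interacting Random Walks]{Scaling Limits of Self-interacting Random Walks with Slowly Varying Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the walk on $\mathbb Z$ that chooses an edge with probability proportional to $w(n)$, where $n$ is the number of earlier crossings of that edge. Convergence to Brownian motion perturbed at extrema is known when $w$ is monotone and has a polynomial expansion around a positive limit. We prove it whenever $w$ is slowly varying and a normalized alternating sum of $1/w$ has a limit $\gamma<1$. Monotonicity, a rate of convergence, and even a limit of $w$ are not needed. For all self-repelling walks, and for all strictly monotone weights, this condition is also necessary. We then obtain the limit laws for every $\gamma\ge1$, which answers a question of Kosygina, Mountford and Peterson.
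\end{abstract}

\maketitle

\section{Introduction and Main Results}

Fix a weight function $w:\mathbb N_0\to(0,\infty)$. For a nearest neighbor path $(X_k)_{k\ge0}$ on $\mathbb Z$ with $X_0=0$, let $\ell_k(e)$ be the number of crossings of the undirected edge $e$ in the first $k$ steps, and let $\mathcal F_k=\sigma(X_0,\dots,X_k)$. The self-interacting random walk (SIRW) with weight $w$ is defined by
\begin{equation}\label{eq:dyn}
\PP(X_{k+1}=X_k\pm1\mid\mathcal F_k)=\frac{w(\ell_k(e_k^\pm))}{w(\ell_k(e_k^+))+w(\ell_k(e_k^-))},\qquad e_k^\pm=\{X_k,X_k\pm1\}.
\end{equation}

T\'oth \cite{T96} introduced the \emph{asymptotically free} walks, for which $w$ is monotone and
\begin{equation}\label{eq:old}
1/w(n)=1+bn^{-p}+O(n^{-1-\kappa}),\qquad b\in\mathbb R,
\end{equation}
with $p=\kappa=1$. His generalized Ray--Knight theorems pointed to a Brownian motion perturbed at extrema (BMPE) as the scaling limit. Functional convergence was proved by Kosygina, Mountford and Peterson \cite{KMP23} for $p\in(1/2,1]$, and by Liu and Wang \cite{LW24} for $p\in(0,1/2]$, in both cases for any $\kappa>0$.

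For $w(n)=(n+1)^{-\alpha}$ with $\alpha>0$, the walk does not converge to a BMPE \cite{KMP23}. Its limit was recently found by Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP26} and Yu \cite{Yu26}. The paper \cite{KMMP26} also shows how to pass from augmented joint Ray--Knight theorems to functional limit theorems for recurrent walks, and \cite{Yu26} outlines a joint Ray--Knight approach to T\'oth's asymptotically free weights.

Two questions remain. The first is which weights lead to a BMPE. The second, raised in \cite[Section 1.2]{KMP23}, is what happens under \eqref{eq:old} without monotonicity, when the walk may be transient. We answer the first for all self-repelling and all strictly monotone weights, and the second for every value of the parameter.

\subsection{Main Results}

\begin{definition}
For $\theta^+,\theta^-<1$ and a standard Brownian motion $B$, the BMPE $W^{\theta^+,\theta^-}$ is the solution of
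\[
W_t=B_t+\theta^+\sup_{s\le t}W_s+\theta^-\inf_{s\le t}W_s,\qquad W_0=0 .
\]
\end{definition}
This equation has a pathwise unique continuous solution, which is adapted to $B$ \cite{PW97,CD99}. Put $a(j)=1/w(j)$ and
\[
U(m)=\sum_{j<m}a(2j),\qquad V(m)=\sum_{j<m}a(2j+1),\qquad \gamma_m=w(2m)\bigl(V(m)-U(m)\bigr).
\]

\begin{theorem}[\cite{KMP23,LW24}]\label{th:old}
If $w$ is monotone and satisfies \eqref{eq:old} with $p\in(0,1]$ and $\kappa>0$, then $\gamma=\lim\gamma_m$ exists, $\gamma<1$, and
\begin{equation}\label{eq:fclt}
\bigl(n^{-1/2}X_{\fl{nt}}\bigr)_{t\ge0}\Longrightarrow W^{\gamma,\gamma}\quad\text{in }D([0,\infty)).
\end{equation}
\end{theorem}

Recall that $w$ is slowly varying if $w(\fl{\lambda x})/w(\fl x)\to1$ as $x\to\infty$ for every $\lambda>0$. Our hypothesis is
\begin{equation}\tag{SV$_\gamma$}
w\text{ is slowly varying and }\gamma_m\to\gamma\in\mathbb R .
\end{equation}

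\begin{theorem}\label{th:main}
If \SV{} holds with $\gamma<1$, then \eqref{eq:fclt} holds and the walk is recurrent.
\end{theorem}

Condition \eqref{eq:old} implies \SV{} for some $\gamma$, with or without monotonicity. Every monotone $w$ with a limit in $(0,\infty)$ satisfies \SV{} with $\gamma<1$, however slowly it converges. The theorem also covers weights that tend to zero. For example, $w(n)=(\log(n+2))^{-\alpha}$ gives the limit $W^{1/2,1/2}$ for every $\alpha>0$. The next result shows that the hypothesis is sharp.

\begin{theorem}\label{th:converse}
Let $w$ be monotone. If $w$ is unbounded, assume that $w(2j)\ne w(2j+1)$ for some $j$. Then, for $\theta^\pm<1$, the convergence $(n^{-1/2}X_{\fl{nt}})_{t\ge0}\Rightarrow W^{\theta^+,\theta^-}$ holds if and only if \SV{} holds with $\gamma=\theta^+=\theta^-$.
\end{theorem}

The only monotone weights left out are the unbounded ones with $w(2j)=w(2j+1)$ for all $j$. For these, Theorem~\ref{th:main} gives a Brownian limit under slow variation, but we do not prove a converse.

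Every value $\gamma\ge1$ occurs: take $w(1)=1/(1+\gamma)$ and $w(n)=1$ otherwise. For $1\le\gamma\le2$, let $\mathcal S$ be the subordinator with $\EE e^{-\lambda\mathcal S_u}=\exp(-u\lambda^{\gamma/2})$, and let $\mathcal L_t=\inf\{u:\mathcal S_u>t\}$. Thus $\mathcal L$ has the law of $(\sqrt2\sup_{s\le t}B_s)_{t\ge0}$ when $\gamma=1$, and $\mathcal L_t=t$ when $\gamma=2$.

\begin{theorem}\label{th:beyond}
Assume \SV{} with $\gamma\ge1$.
\begin{enumerate}
\item[(a)] If $\gamma>1$, then $|X_n|\to\infty$ almost surely.
\item[(b)] If $1\le\gamma\le2$, there is a sequence $c_n$, regularly varying with index $\gamma/2$, such that $(X_{\fl{nt}}/c_n)_{t\ge0}\Rightarrow\chi\mathcal L$ in $D([0,\infty))$. Here $\chi$ is a symmetric sign independent of $\mathcal L$.
\item[(c)] If $\gamma>2$, put $\alpha=\min(\gamma/2,2)$. There are $v\in(0,1)$ and a sequence $d_n$, regularly varying with index $1/\alpha$, such that the finite-dimensional distributions of $(|X_{\fl{nt}}|-vnt)/d_n$ converge to those of a nondegenerate centered $\alpha$-stable L\'evy process without positive jumps. For $\gamma\ge4$ the limit is a Brownian motion and the convergence holds in $D([0,\infty))$.
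\item[(d)] Suppose that, for some $\delta_0\in(0,1/2]$,
\begin{equation}\label{eq:rate}
w(n)=1+O(n^{-\delta_0}),\qquad \gamma_n=\gamma+O(n^{-\delta_0}),
\end{equation}
as is the case under \eqref{eq:old}. Then the normalizations can be taken to be constant multiples of
\[
c_n=\begin{cases}\sqrt n\,\log n,&\gamma=1,\\ n^{\gamma/2},&1<\gamma<2,\\ n/\log n,&\gamma=2,\end{cases}
\qquad
d_n=\begin{cases}n^{2/\gamma},&2<\gamma<4,\\ \sqrt{n\log n},&\gamma=4,\\ \sqrt n,&\gamma>4.\end{cases}
\]
\end{enumerate}
\end{theorem}

The proofs of Theorem~\ref{th:old} estimate the drift in the Doob decomposition of $X$ site by site, which uses the regularity in \eqref{eq:old}. We instead divide each step by the weight of the edge it crosses. This gives a martingale that goes back to Davis \cite{Dav90} in the study of recurrence; see also \cite{ACT19}. Both this martingale and its square bracket are explicit functions of the edge local times, so no drift has to be estimated.

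The regimes in Theorem~\ref{th:beyond} match those of excited random walks \cite{BS08,KM11,DK12}, as anticipated in \cite{KMP23}. The reduction to excursions of a branching-like process comes from \cite{KKS75}, and the use of a diffusion approximation to find their tails comes from \cite{KM11}. Here the tails are in general only regularly varying.

\subsection{Organization of the Paper}
Section~\ref{sec:main} proves Theorem~\ref{th:main}, assuming one lemma on edge local times. Section~\ref{sec:urn} introduces the urns and the branching-like process, and Section~\ref{sec:local} proves that lemma. Theorems~\ref{th:converse} and~\ref{th:beyond} are proved in Sections~\ref{sec:converse} and~\ref{sec:beyond}.

\subsection{Notation}
Constants $c,C\in(0,\infty)$ may depend on $w$ and on fixed parameters. Real numbers used as indices are rounded down.
\begin{enumerate}
\item Extrema and exit times: $S_k=\max_{i\le k}X_i$, $I_k=\min_{i\le k}X_i$, and $H_N=\inf\{k:|X_k|=N\}$.
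\item Edges: $\sgn(e)=1$ for edges in $[0,\infty)$, and $\sgn(e)=-1$ otherwise. The number of edges with $1\le\ell_k(e)\le h$ is $R_k(h)$.
\item Sums of weights: $A(\ell)=\sum_{j<\ell}(-1)^ja(j)$ and $Q(\ell)=\sum_{j<\ell}a(j)^2$. Note that
\begin{equation}\label{eq:A}
A(2m)=-\gamma_m\,a(2m),\qquad A(2m+1)=(1-\gamma_m)\,a(2m).
\end{equation}
\item Gamma variables: $\mathsf g_s$ has density $x^{s-1}e^{-x}/\Gamma(s)$ on $(0,\infty)$.
\end{enumerate}
We use three facts from \cite[Chapter 1]{BGT87}. If $a$ is slowly varying, then $a(zN)/a(N)\to1$ locally uniformly in $z\in(0,\infty)$. Also $U(m)\sim V(m)\sim ma(m)$ and $Q(m)\sim ma(m)^2$ (Karamata's theorem). Finally, a positive sequence $f$ that is regularly varying with index $r$ satisfies $f(j)/f(i)\le C_\eta\max\{(j/i)^{r+\eta},(j/i)^{r-\eta}\}$ for all $i,j\ge1$ and $\eta>0$ (Potter's bound).

\section{Functional Limit Theorem: Proof of Theorem~\ref{th:main}}\label{sec:main}

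Define
\[
M_k=\sum_{i<k}(X_{i+1}-X_i)\,a\bigl(\ell_i(\{X_i,X_{i+1}\})\bigr).
\]
By \eqref{eq:dyn}, $M$ is a martingale for every $w$. The crossings of an edge alternate in direction, and the first one leads away from the origin. Grouping the steps by edge therefore gives
\begin{equation}\label{eq:M}
M_k=\sum_e\sgn(e)A(\ell_k(e)),\qquad [M]_k:=\sum_{i<k}(M_{i+1}-M_i)^2=\sum_eQ(\ell_k(e)).
\end{equation}
The only other input is the following lemma, proved in Section~\ref{sec:local}. Its first bound plays the role of \cite[Lemma 2.2]{KMP23}.

\begin{lemma}\label{lm:local}
Assume \SV{} with $\gamma<1$. There are $\beta\in(0,1)$ and $C$ such that, for $1\le h\le N$ and $L\ge1$,
\[
\EE\Bigl[\max_{k\le H_N}R_k(h)\Bigr]\le CN(h/N)^\beta,\qquad \PP\Bigl(\max_e\ell_{H_N}(e)>LN\Bigr)\le C/L .
\]
\end{lemma}

Fix $t>0$ and put $N=\lceil\sqrt n\rceil$.

\medskip\noindent\textbf{Step 1: A typical event.}
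For an integer $K>t$, let
\[
G=\Bigl\{H_{KN}>nt,\ \max_e\ell_{nt}(e)\le K^2N\Bigr\}.
\]
If $H_{KN}\le nt$, then at time $H_{KN}$ at least $KN$ edges have been crossed, and at most $tN$ of them more than $N$ times. So $R_{H_{KN}}(N)\ge(K-t)N$. By Lemma~\ref{lm:local},
\[
\PP(G^c)\le CK^{1-\beta}/(K-t)+C/K,
\]
which tends to $0$ as $K\to\infty$, uniformly in $n$.

\medskip\noindent\textbf{Step 2: Convergence of the martingale.}
Fix $\varepsilon\in(0,1/2)$. Uniformly for $\varepsilon N\le\ell\le K^2N$ we have $Q(\ell)/a(N)^2=(1+o(1))\ell$. For $\ell<\varepsilon N$ and large $n$ we have $Q(\ell)/a(N)^2\le2\varepsilon N$. Since $\sum_e\ell_k(e)=k$, and at most $2KN$ edges are crossed on $G$, \eqref{eq:M} gives
\[
\max_{k\le nt}\bigl|[M]_k/a(N)^2-k\bigr|\le4K\varepsilon N^2+o(n)\quad\text{on }G .
\]
Hence $[M]_{nt}/(na(N)^2)\to t$ in probability, for every $t$. The jumps of $M$ up to time $nt$ are at most $\max_{j\le nt}a(j)=o(\sqrt n\,a(N))$. The martingale invariance principle \cite[Theorem 7.1.4]{EK86} yields
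\begin{equation}\label{eq:MB}
\Bigl(\frac{M_{\fl{nt}}}{\sqrt n\,a(N)}\Bigr)_{t\ge0}\Longrightarrow B .
\end{equation}

\medskip\noindent\textbf{Step 3: The martingale in terms of the walk.}
Let $Y_k=X_k-\gamma(S_k+I_k)$. The edges crossed an odd number of times are those between $0$ and $X_k$, so
\[
Y_k=\sum_{e:\,\ell_k(e)\ge1}\sgn(e)\bigl(\mathbf 1_{\{\ell_k(e)\text{ odd}\}}-\gamma\bigr).
\]
By \eqref{eq:A}, the quantity $|A(\ell)/a(N)-\mathbf 1_{\{\ell\text{ odd}\}}+\gamma|$ tends to $0$ uniformly for $\varepsilon N\le\ell\le K^2N$. By Potter's bound it is at most $C(N/\ell)^{\beta/2}$ for $1\le\ell\le N$. Split the values $\ell<\varepsilon N$ into dyadic blocks. On $G$ we get
\[
\max_{k\le nt}\Bigl|\frac{M_k}{a(N)}-Y_k\Bigr|\le o(N)+C\sum_{j:\ 1/N\le2^{-j}\le2\varepsilon}2^{j\beta/2}\max_{k\le H_{KN}}R_k(2^{-j}N).
\]
By Lemma~\ref{lm:local}, the sum has expectation at most $CK\varepsilon^{\beta/2}N$. Let $n\to\infty$, then $\varepsilon\to0$, then $K\to\infty$. This proves
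\begin{equation}\label{eq:MY}
n^{-1/2}\max_{k\le nt}|M_k/a(N)-Y_k|\to0\quad\text{in probability}.
\end{equation}

\medskip\noindent\textbf{Step 4: Tightness and identification of the limit.}
For all $i<j$,
\begin{equation}\label{eq:osc}
\bigl(1-\max(\gamma,0)\bigr)|X_j-X_i|\le\max_{i\le u\le u'\le j}|Y_{u'}-Y_u| .
\end{equation}
To see this, assume by symmetry that $X_j\ge X_i$. Let $u$ minimize $X$ on $[i,j]$, and let $u'$ maximize $X$ on $[u,j]$. Then $X_{u'}-X_u\ge X_j-X_i$, $I_{u'}=I_u$, and $0\le S_{u'}-S_u\le X_{u'}-X_u$. These three facts give \eqref{eq:osc}.

By \eqref{eq:MB}--\eqref{eq:osc}, the pair $n^{-1/2}(X_{\fl{n\cdot}},M_{\fl{n\cdot}}/a(N))$ is tight. Every limit point $(W,B)$ is continuous and satisfies $W_t=B_t+\gamma(\sup_{s\le t}W_s+\inf_{s\le t}W_s)$. The second component is a martingale in the filtration of the pair, with uniformly bounded jumps on bounded time intervals. So $B$ is a local martingale, and hence a Brownian motion, in the filtration of $(W,B)$; see \cite[Section IX.1]{JS03}. Pathwise uniqueness gives $W=W^{\gamma,\gamma}$, which proves \eqref{eq:fclt}.

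Almost surely $W$ takes both signs on $[0,1]$. Hence \eqref{eq:fclt} forces $\sup_kX_k=\infty$ and $\inf_kX_k=-\infty$ almost surely, and the walk is recurrent. \qed

\section{Generalized P\'olya Urns and the Branching-Like Process}\label{sec:urn}

In this section $U(\infty)=V(\infty)=\infty$, which holds if $w$ is slowly varying or bounded. The constructions in the first two subsections are standard \cite{T96,KMP23}.

\subsection{Generalized P\'olya Urns}
Suppose the walk is at $y>0$ and has so far made $i$ left and $j$ right jumps from $y$. Then it jumps left with probability $w(2i+1)/(w(2i+1)+w(2j))$. Sites $y<0$ are mirror images, and at $0$ the two weights are $w(2i)$ and $w(2j)$. So the walk can be generated from independent sequences of instructions (``urns''), one at each site.

Rubin's construction \cite{Dav90} realizes the urn at $y>0$ from independent standard exponential variables $\xi_j$. For $i\ge1$, put a left mark at $\sum_{j<i}a(2j+1)\xi_{2j+1}$ and a right mark at $\sum_{j<i}a(2j)\xi_{2j}$, and read the marks in increasing order. Both series diverge, and the same applies at the other sites. So every urn gives both instructions infinitely often. In particular, if one site is visited infinitely often, so are its neighbors.

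Let $X^+$ be the \emph{half-line walk} that uses the urns at positive sites and always steps right from $0$. Its hitting times $T_x$ are finite, and we write $S^+$ for its running maximum. The steps of $X$ along positive edges form an initial segment of $X^+$. The negative sites define an independent mirror image of $X^+$.

\subsection{The Branching-Like Process}
For $0\le k<x$, let $\zeta^x_k$ be the number of left jumps of $X^+$ from $x-k$ before $T_x$. At time $T_x$ the edge $\{x-k-1,x-k\}$ has been crossed $2\zeta_k^x+1$ times, and the last jump from each site below $x$ was to the right. Hence $(\zeta^x_k)_{k<x}$ has the law of the first $x$ values of a Markov chain $\zeta$ started at $0$. Given $\zeta_0=m$, the variable $\zeta_1$ is the number of left instructions before the $(m+1)$-th right instruction. Thus
\begin{equation}\label{eq:D}
\PP_m(\zeta_1\ge i)=\PP(D_{i,m}<0),\qquad D_{i,m}=\sum_{j<i}a(2j+1)\xi_{2j+1}-\sum_{j\le m}a(2j)\xi_{2j}.
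\end{equation}
All transition probabilities of $\zeta$ are positive. We write
\[
\DD f(m)=\EE_mf(\zeta_1)-f(m),\qquad \tau_N=\inf\{k\ge0:\zeta_k\ge N\}.
\]

\subsection{Preliminary Results}
We work with $V(\zeta)$ rather than $\zeta$. The identity for the mean below is T\'oth's \cite[Lemma 1]{T96}.

\begin{lemma}\label{lm:step}
Let $w$ be slowly varying and $(\gamma_m)$ bounded. For $\varepsilon>0$ and $q\ge2$,
\begin{gather}
\PP_m(\zeta_1\ge i)\le Ci^{-q}\qquad\text{whenever } i\ge\max\{1,(1+\varepsilon)m\},\label{eq:jump}\\
\DD V(m)=A(2m+1),\qquad \EE_m(V(\zeta_1)-V(m))^2\sim2ma(m)^2,\label{eq:mom12}\\
\EE_m|V(\zeta_1)-V(m)|^q\le C\bigl((m+1)a(m)^2\bigr)^{q/2}.\label{eq:momq}
\end{gather}
\end{lemma}

\begin{proof}
The Marcinkiewicz--Zygmund inequality gives $\|D_{i,m}-\EE D_{i,m}\|_{2q}\le CQ(2\max(i,m)+1)^{1/2}$. If $i$ is large and $i\ge(1+\varepsilon)m$, this is at most $C\sqrt i\,a(i)$, while $\EE D_{i,m}=V(i)-U(m+1)\ge c\,i\,a(i)$. Markov's inequality proves \eqref{eq:jump}. The same argument gives $\PP_m(\zeta_1<(1-\varepsilon)m)\to0$. So $\zeta_1/(m+1)$ tends to $1$ in probability and is bounded in every $L^q$.

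Let $\mathscr B_k$ and $\mathscr R_k$ count the left and right instructions among the first $k$. Then $V(\mathscr B_k)-U(\mathscr R_k)$ is a martingale. At the $(m+1)$-th right instruction its value is $V(\zeta_1)-U(m+1)$, and its square bracket is
\[
\Theta_m=\sum_{j<\zeta_1}a(2j+1)^2+\sum_{j\le m}a(2j)^2\le C(m+1)a(m)^2\Bigl(1+\frac{\zeta_1}{m+1}\Bigr)^2 .
\]
With Karamata's theorem this shows that $\Theta_m/(ma(m)^2)\to2$ in every $L^q$. By Burkholder's inequality the stopped martingale is bounded in $L^q$ by $C\sqrt{m+1}\,a(m)$. Its terminal value therefore has mean $0$ and variance $\EE\Theta_m$. Since $U(m+1)-V(m)=A(2m+1)=O(a(m))$, \eqref{eq:mom12} and \eqref{eq:momq} follow.
\end{proof}

Powers of $V$ serve as Lyapunov functions, in the manner of Lamperti \cite{Lam60}.

\begin{lemma}\label{lm:lyap}
Assume \SV. For every $s>0$,
\[
\DD V^s(m)=\bigl(s(s-\gamma)+o(1)\bigr)V(m)^s/m .
\]
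Under \eqref{eq:rate}, the term $o(1)$ is $O(m^{-\delta_0})$.
\end{lemma}

\begin{proof}
Let $\Delta=V(\zeta_1)/V(m)-1\ge-1$. By Lemma~\ref{lm:step} and \eqref{eq:A}, $m\EE_m\Delta\to1-\gamma$, $m\EE_m\Delta^2\to2$, and $\EE_m|\Delta|^q=O(m^{-q/2})$. The first claim follows by taking expectations in
\[
(1+\Delta)^s=1+s\Delta+\tfrac12s(s-1)\Delta^2+O(|\Delta|^3+|\Delta|^{3+s}).
\]
Under \eqref{eq:rate} we have $V(m)=m+O(m^{1-\delta_0})$ and $\Theta_m=V(\zeta_1)+m+O(\zeta_1^{1-\delta_0}+m^{1-\delta_0})$. So $\EE\Theta_m=2m+O(m^{1-\delta_0})$, and both limits above hold with error $O(m^{-\delta_0})$.
\end{proof}

\section{Control of Edge Local Times: Proof of Lemma~\ref{lm:local}}\label{sec:local}

By symmetry it suffices to consider positive edges.

\subsection{Frequently Crossed Edges}
By Lemma~\ref{lm:lyap} and Potter's bound, for all $m\ge0$ and $N\ge1$,
\[
\DD V^2(m)\le C\Bigl(1+\frac{V(m)^2}{m+1}\Bigr)\le\frac CN\bigl(V(m)^2+V(N)^2\bigr).
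\]
So $(1+C/N)^{-k}(V(\zeta_k)^2+V(N)^2)$ is a supermartingale. It follows that
\begin{equation}\label{eq:upper}
\max_{m\le N}\EE_mV(\zeta_N)^2\le CV(N)^2,\qquad \PP_0(\tau_{LN}\le N)\le\frac{CV(N)^2}{V(LN)^2}\le\frac CL .
\end{equation}
Every positive edge satisfies $\ell_{H_N}(e)\le1+2\max_{k<N}\zeta^N_k$. This proves the second bound of the lemma.

\subsection{Rarely Crossed Edges}
We may take $h$ to be an integer. Fix $\max(\gamma,0)<s<s'<1$. By Lemma~\ref{lm:lyap} there is $m_0\ge1$ with $\DD V^s(m)\ge cV(m)^s/m$ for $m\ge m_0$. The function $f=\max(V^s,V(m_0)^s)$ then satisfies $\DD f(m)\ge cV(m)^s/m$ for $m\ge m_0$, and $\DD f\ge0$ everywhere. By \eqref{eq:upper}, for $m\le N$,
\begin{equation}\label{eq:green}
\EE_m\sum_{k<N}\frac{V(\zeta_k)^s}{\zeta_k}\mathbf 1_{\{\zeta_k\ge m_0\}}\le C\,\EE_mf(\zeta_N)\le CV(N)^s .
\end{equation}
Since $s<1$, we have $V(j)^s/j\ge cV(h)^s/h$ for $1\le j\le h$. The expected number of $k<N$ with $m_0\le\zeta_k\le h$ is therefore at most $Ch(V(N)/V(h))^s\le Ch(N/h)^{s'}$.

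Each visit to $[0,m_0)$ is followed by a jump to $m_0$ with probability at least $c$. By \eqref{eq:green}, the expected number of such visits before time $N$ is thus at most $1+CV(N)^s\le CN^{s'}$. Hence $F=\#\{k<N:\zeta_k\le h\}$ satisfies
\[
\max_{m\le h}\EE_mF\le\mu:=CN(h/N)^{1-s'} .
\]
Expanding $F^q$ as a sum over ordered times and using the Markov property gives $\EE_0F^q\le q!\,\mu^q$ for each integer $q\ge1$.

It remains to make this uniform in time. Let $F_x=\#\{k<x:\zeta^x_k\le h\}$, with $F_0=0$. Crossing numbers only increase. So at any time $k$ with $S_k=x$, the positive edges contribute at most $F_x$ to $R_k(h)$. For the same reason $F_{x'}\le F_x+x'-x$ when $x\le x'$. Therefore
\[
\EE\max_{x\le N}F_x\le h+\Bigl(\sum_{1\le j\le N/h}\EE F_{jh}^q\Bigr)^{1/q}\le h+CN(h/N)^{1-s'-1/q}.
\]
Choose $q$ so large that $\beta=1-s'-1/q>0$. This proves Lemma~\ref{lm:local}. \qed

\section{Necessity: Proof of Theorem~\ref{th:converse}}\label{sec:converse}

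Sufficiency is Theorem~\ref{th:main}. So assume that the rescaled walk converges to $W=W^{\theta^+,\theta^-}$.

We use two known properties of $W$; see \cite{PW97}, \cite[Section 3]{CPY98} and \cite{CD00}. First, $W$ leaves any bounded interval around $0$ through either endpoint with positive probability. Second, at the first hitting time of $1$, the occupation density of $W$ at level $1-x$, $0\le x\le1$, is a squared Bessel process of dimension $2-2\theta^+$ started at $0$. We denote this process by $2Z_x$. Thus $Z_x-(1-\theta^+)x$ is a martingale, and $Z_x$ has the law of $x\,\mathsf g_{1-\theta^+}$.

In particular the law of $W$ determines $\theta^+$ and, by reflection, $\theta^-$. Since $X$ is symmetric, $\theta^+=\theta^-=:\theta$.

\subsection{Self-attracting Walks}
Let $w$ be non-decreasing. If $w$ is bounded, then \SV{} holds with some $\gamma\le0$, and Theorem~\ref{th:main} gives $\gamma=\theta$.

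Suppose that $w$ is unbounded, so that $a(j)\downarrow0$. By assumption $A_\infty=\sum_j(a(2j)-a(2j+1))>0$. We have $0\le A(\ell)\le a(0)$ for all $\ell$, and $A(\ell)\ge A_\infty$ for odd $\ell$. Put $\varepsilon=A_\infty/(2a(0))$, and let $T$ be the exit time of $X$ from $(-\fl{\varepsilon N},N)$. By \eqref{eq:M}, $M_T\ge A_\infty N/2$ on $\{X_T=N\}$. On the other hand, for all $j$ and $t$,
\[
\EE M_{T\wedge tN^2}^2=\EE[M]_{T\wedge tN^2}\le2NQ(j)+a(j)^2tN^2 .
\]
Since $j$ is arbitrary, the left side is $o(N^2)$. So $\PP(T\le tN^2,\,X_T=N)\to0$ for every $t$. This contradicts the first property of $W$.

\subsection{Self-repelling Walks}
Now let $w$ be non-increasing. Then $a$ is non-decreasing and $0\le\gamma_m\le1$.

By scaling, $W$ almost surely exceeds $1$ immediately after hitting it. So the time it spends in $[1-x,1]$ before hitting $1$ is an almost surely continuous functional of the path. Hence, under $\PP_0$,
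\begin{equation}\label{eq:weakRK}
\Bigl(N^{-2}\sum_{k<Nx}\zeta_k\Bigr)_{0\le x\le1}\longrightarrow\Bigl(\int_0^xZ_y\,dy\Bigr)_{0\le x\le1}
\end{equation}
in finite-dimensional distributions. We will show that without slow variation, $\zeta$ fluctuates too little for \eqref{eq:weakRK} to hold. Put $\rho(i)=Q(2i)/a(2i)^2$, so that $\rho(i)\le2i$.

\begin{lemma}\label{lm:repel}
For every non-increasing $w$ and every $q\ge2$, we have $\EE_m\zeta_1\le m+1$ and $\EE_m|\zeta_1-m|^q\le C(m+1)^{q/2}$. Moreover,
\begin{equation}\label{eq:var}
\EE_m(\zeta_1-m)^2\le\max_{|i-m|\le m^{2/3}}\rho(i)+o(m).
\end{equation}
\end{lemma}

\begin{proof}
The stopped martingale from the proof of Lemma~\ref{lm:step} is bounded below. So $\EE_mV(\zeta_1)\le U(m+1)\le V(m+1)$. The linear interpolation of $V$ is convex and increasing, and Jensen's inequality gives the first claim.

Let $\bar D_i=D_{i,i-1}/a(2i)$. This is a linear combination of the $\xi_j$ with coefficients in $[-1,1]$. It has mean $\gamma_i\in[0,1]$ and variance $\rho(i)$. By \eqref{eq:D} and the monotonicity of $a$,
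\begin{align*}
\PP_m(\zeta_1\ge m+1+d)&\le\PP(-\bar D_{m+1}>\mathsf g_d),&& d\ge1,\\
\PP_m(\zeta_1\le m-d)&\le\PP(\bar D_{m+1-d}>\mathsf g_d),&& 1\le d\le m,
\end{align*}
where $\mathsf g_d$ is the sum of the $d$ remaining exponential variables. By Markov's inequality, both right sides are at most $C_q((m+1+d)/d^2)^q$ for every $q$. This proves the second claim.

For \eqref{eq:var}, pass to a subsequence along which the maximum divided by $m$ tends to some $r$. Take $d\sim u\sqrt m$ above. Lindeberg's theorem gives $\limsup\PP_m(|\zeta_1-m|>u\sqrt m)\le\PP(\sqrt r\,|B_1|\ge u)$ for $u>0$. Integrate against $2u\,du$, using the second claim for domination.
\end{proof}

\noindent\textbf{Step 1: $w$ is slowly varying.}
Suppose not. Since $a$ is monotone, there are $\eta\in(0,1)$ and a sequence of integers $N\to\infty$ with $a(N)^2\le(1-\eta)a(2N)^2$. We work along this sequence. Then $\rho(i)\le2i-\eta N$ for all $i\ge N$. By Lemma~\ref{lm:repel}, uniformly in $m\le4N$,
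\[
N^{-1}\EE_m(\zeta_1-m)^2\le\psi(m/N)+o(1),\qquad \psi(z)=2z-\eta\mathbf 1_{\{z\ge2\}} .
\]
We have $\int_0^4\sqrt{2/\psi(z)}\,dz>\int_0^4z^{-1/2}dz=4$. So there is a smooth non-decreasing function $\phi$, with $\phi'$ compactly supported, such that
\[
\phi(0)=0,\qquad(\phi')^2\psi\le2,\qquad\phi(4)>4.
\]
Fix $\lambda>0$. Taylor's formula and Lemma~\ref{lm:repel} give, uniformly in $m\le4N$,
\[
\EE_me^{\lambda\phi(\zeta_1/N)}\le e^{\lambda\phi(m/N)}\Bigl(1+\frac{\lambda^2+C\lambda+o(1)}N\Bigr),
\]
where $C$ depends only on $\phi$. Stop the resulting supermartingale at $\tau_{4N}$. For $t\in(0,1)$ and $\lambda=\phi(4)/(2t)$ we obtain
\[
\limsup_N\PP_0(\tau_{4N}\le tN)\le e^{-\lambda\phi(4)+t(\lambda^2+C\lambda)}\le C'e^{-\phi(4)^2/(4t)},
\]
with $C'$ independent of $t$.

By \eqref{eq:weakRK}, the left side is at least $\PP(\int_{t-h}^tZ_y\,dy>4h)$ for every $h\in(0,t)$. Letting $h\to0$, it is at least $\PP(Z_t>4)$. This probability equals $e^{-(4+o(1))/t}$ as $t\to0$. Since $\phi(4)^2/4>4$, we have a contradiction.

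\medskip\noindent\textbf{Step 2: $\gamma_m\to\theta$.}
Lemma~\ref{lm:step} now applies. Before $\tau_{KN}$, the increments of $V(\zeta_k)/V(N)$ have conditional mean $O(N^{-1})$ and conditional fourth moment $O(N^{-2})$. Also $\PP_0(\tau_{KN}\le N)\le1/K$, because $\zeta_k-k$ is a supermartingale. So $(V(\zeta_{Nx})/V(N))_{0\le x\le1}$ is tight, with continuous limit points. Since $V(zN)/V(N)\to z$ locally uniformly on $[0,\infty)$, it has the same limit points as $(\zeta_{Nx}/N)_{0\le x\le1}$. By \eqref{eq:weakRK}, both processes converge to $Z$.

Take a subsequence with $\gamma_N\to\gamma'$. For $m\le m'$ we have
\[
0\le A(2m'+1)-A(2m+1)\le a(2m')-a(2m).
\]
Hence $NA(2m+1)/V(N)\to1-\gamma'$ uniformly for $\varepsilon N\le m\le N$, and this quantity is bounded for $m\le N$. With $\iota_N=\tau_N\wedge N$, \eqref{eq:mom12} gives
\[
\EE_0\frac{V(\zeta_{\iota_N})}{V(N)}=\EE_0\sum_{k<\iota_N}\frac{A(2\zeta_k+1)}{V(N)} .
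\]
The variables on the left are bounded in $L^2$ by \eqref{eq:momq}, and $Z$ spends no time at $0$. Passing to the limit gives $\EE Z_\iota=(1-\gamma')\EE\iota$, where $\iota=1\wedge\inf\{x:Z_x\ge1\}$. Optional stopping for $Z$ gives $\EE Z_\iota=(1-\theta)\EE\iota$. So $\gamma'=\theta$, and the proof is complete. \qed

\section{Critical and Transient Walks: Proof of Theorem~\ref{th:beyond}}\label{sec:beyond}

Throughout this section \SV{} holds with $\gamma\ge1$. Put
\[
\sigma=\inf\{k\ge1:\zeta_k=0\},\qquad\Sigma=\sum_{k<\sigma}(2\zeta_k+1),\qquad\pi(N)=\PP_0(\tau_N<\sigma).
\]

\subsection{Tails of an Excursion}

\begin{proposition}\label{pr:tails}
The function $\pi$ is regularly varying with index $-\gamma$, and
\[
\PP_0(\sigma>N)\sim\frac{\pi(N)}{\Gamma(1+\gamma)},\qquad\PP_0(\Sigma>N^2)\sim\frac{2^{-\gamma/2}\,\pi(N)}{\Gamma(1+\gamma/2)} .
\]
Under \eqref{eq:rate}, $N^\gamma\pi(N)$ converges to a limit in $(0,\infty)$.
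\end{proposition}

\begin{proof}
\textbf{Step 1: A priori bounds.}
Let $0<s<\gamma$. By Lemma~\ref{lm:lyap}, there is $m_0$ such that
\[
\DD V^s(m)\le-cV(m+1)^s/(m+1)+C\mathbf 1_{\{m<m_0\}}.
\]
From each state below $m_0$ the chain jumps to $0$ with probability at least $c$. So the expected number of visits to these states before $\sigma$ is bounded. Optional stopping and Fatou's lemma give
\begin{equation}\label{eq:super}
\EE_mV(\zeta_{\sigma\wedge\tau_N})^s+c\,\EE_m\sum_{k<\sigma\wedge\tau_N}\frac{V(\zeta_k+1)^s}{\zeta_k+1}\le V(m)^s+C .
\end{equation}
For $s=1/2$, each summand is at least $cV(N)^{1/2}/N$. Hence
\begin{equation}\label{eq:small}
\PP_m(\tau_N<\sigma)+N^{-1}\EE_m[\sigma\wedge\tau_N]\le C\Bigl(\frac{m+1}N\Bigr)^{1/4},\qquad m<N .
\end{equation}
By the Markov property, $(\sigma\wedge\tau_N)/N$ then has exponential tails, uniformly in $m$ and $N$. In particular,
\begin{equation}\label{eq:timemom}
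\sup_m\EE_m(\sigma\wedge\tau_N)^q\le C_qN^q .
\end{equation}
By \eqref{eq:jump} and \eqref{eq:small}, for all $q\ge2$ and $\varepsilon>0$,
\begin{equation}\label{eq:over}
\PP_0(\zeta_{\sigma\wedge\tau_N}\ge i)\le CNi^{-q},\qquad i\ge(1+\varepsilon)N .
\end{equation}

Next we bound $\pi$ from below. Suppose that $f(0)=0$, $f(m)\to\infty$, $f\le V^s$ for some $s>0$, and $\DD f(m)\ge0$ for $m>m_1$. Then $\bar f=(f-\max_{m\le m_1}f(m))^+$ satisfies $\DD\bar f\ge0$ everywhere and $\bar f(0)=0$. By optional stopping and \eqref{eq:over},
\begin{equation}\label{eq:lower}
0<\EE_0\bar f(\zeta_1)\le\EE_0\bar f(\zeta_{\sigma\wedge\tau_N})\le V(2N)^s\pi(N)+o(1).
\end{equation}
Taking $f=V^{\gamma+1/2}$ gives $\pi(N)\ge cN^{-\gamma-1}$. Comparing this with \eqref{eq:over}, we conclude that
\begin{equation}\label{eq:noover}
\zeta_{\tau_N}/N\to1\quad\text{in probability under }\PP_0(\,\cdot\mid\tau_N<\sigma).
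\end{equation}

\medskip\noindent\textbf{Step 2: Diffusion approximation.}
Let $Z$ now solve $dZ=(1-\gamma)\,dx+\sqrt{2Z}\,dB$ with $Z_0=z>0$, up to its hitting time $\sigma^Z$ of $0$. We claim that if $m/N\to z$, then under $\PP_m$
\begin{equation}\label{eq:diff}
\Bigl(\frac{\max_{k<\sigma}\zeta_k}N,\ \frac\sigma N,\ \frac\Sigma{N^2}\Bigr)\Longrightarrow\Bigl(\max_{x\le\sigma^Z}Z_x,\ \sigma^Z,\ 2\int_0^{\sigma^Z}Z_x\,dx\Bigr).
\end{equation}
By Lemma~\ref{lm:step}, a step of the chain $V(\zeta_k)/V(N)$ from $y$ has mean $(1-\gamma+o(1))/N$, second moment $(2y+o(1))/N$, and fourth moment $O(N^{-2})$. These estimates are locally uniform in $y\in(0,\infty)$. By \cite[Theorem 7.4.1]{EK86} and localization, $V(\zeta_{Nx})/V(N)$ stopped on leaving $(\delta,1/\delta)$ converges to $Z$ stopped in the same way, jointly with the exit time. The same then holds for $\zeta_{Nx}/N$.

The probability that $Z$ exits at $1/\delta$ tends to $0$ with $\delta$. From a state below $\delta N$, \eqref{eq:small} shows that for large $N$ the chain reaches $0$ within $\varepsilon N$ steps and before $\tau_{\varepsilon N}$, except with probability $C(\delta/\varepsilon)^{1/4}$. Letting $\delta\to0$ and then $\varepsilon\to0$ proves \eqref{eq:diff}.

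The diffusion $Z$ has scale function $z^\gamma$, so it reaches $\lambda z$ with probability $\lambda^{-\gamma}$ for $\lambda>1$. By the strong Markov property, \eqref{eq:noover} and \eqref{eq:diff}, we get $\pi(\lambda N)/\pi(N)\to\lambda^{-\gamma}$. So $\pi$ is regularly varying.

The process $2Z$ is a squared Bessel process of dimension $2-2\gamma$. Run with the clock $2\int Z\,dx$, the process $Z$ is a Bessel process of dimension $2-\gamma$. A Bessel process of dimension $2-2s$ started at $r$ hits $0$ at a time distributed as $r^2/(2\mathsf g_s)$; see \cite{GY03}. Thus
\begin{equation}\label{eq:laws}
\sigma^Z\overset d=z/\mathsf g_\gamma,\qquad2\int_0^{\sigma^Z}Z_x\,dx\overset d=z^2/(2\mathsf g_{\gamma/2}).
\end{equation}

\medskip\noindent\textbf{Step 3: The tails.}
Take $q=\gamma+1$ and split $\sigma\wedge\tau_N$ at the times $\sigma\wedge\tau_{2^j}$. Under $\PP_0$, the strong Markov property, \eqref{eq:timemom} and Potter's bound give
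\[
\|\sigma\wedge\tau_N\|_q\le1+C\sum_{j\ge0:\,2^j<N}2^j\pi(2^j)^{1/q}\le CN\pi(N)^{1/q}.
\]
Therefore, for $\delta,\varepsilon\in(0,1/3)$,
\[
\limsup_N\PP_0(\sigma\wedge\tau_{\delta N}>\varepsilon N)/\pi(N)\le C\varepsilon^{-q}\delta .
\]
Outside this event, the times before $\sigma\wedge\tau_{\delta N}$ contribute at most $\varepsilon N$ to $\sigma$, and at most $\varepsilon N^2$ to $\Sigma$ when $N$ is large. Apply the strong Markov property at $\tau_{\delta N}$, together with \eqref{eq:noover}--\eqref{eq:laws}. All limit points of $\PP_0(\sigma>N)/\pi(N)$ then lie between
\[
\delta^{-\gamma}\PP(\delta/\mathsf g_\gamma>1)\qquad\text{and}\qquad\delta^{-\gamma}\PP(\delta/\mathsf g_\gamma>1-\varepsilon)+C\varepsilon^{-q}\delta .
\]
The same holds for $\PP_0(\Sigma>N^2)/\pi(N)$, with $\delta^2/(2\mathsf g_{\gamma/2})$ in place of $\delta/\mathsf g_\gamma$. Since $\PP(\mathsf g_s<x)\sim x^s/\Gamma(1+s)$ as $x\to0$, letting $\delta\to0$ and then $\varepsilon\to0$ gives both tail formulas.

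\medskip\noindent\textbf{Step 4: Pure powers.}
Assume \eqref{eq:rate}. By Lemma~\ref{lm:lyap}, $|\DD V^\gamma(m)|\le C(m+1)^{\gamma-1-\delta_0}$. Letting $N\to\infty$ in \eqref{eq:super} with $s=\gamma-\delta_0$ gives $\EE_0\sum_{k<\sigma}|\DD V^\gamma(\zeta_k)|<\infty$. Hence
\[
\EE_0V(\zeta_{\sigma\wedge\tau_N})^\gamma=\EE_0\sum_{k<\sigma\wedge\tau_N}\DD V^\gamma(\zeta_k)
\]
has a finite limit. By \eqref{eq:over} and the polynomial lower bound on $\pi$, the left side is asymptotic to $N^\gamma\pi(N)$. The limit is positive by \eqref{eq:lower} with $f=V^\gamma-V^{\gamma-\delta_0/2}$, for which Lemma~\ref{lm:lyap} gives $\DD f(m)\ge0$ at large $m$.
\end{proof}

\subsection{The Half-Line Walk}
We first prove the theorem for $X^+$, with $\chi=1$. We use the classical limit theorems for sums of i.i.d.\ variables with regularly varying tails; see \cite[Chapter 8]{BGT87}.

Extend $\zeta^x$ to an infinite chain, and let $(\sigma_j,\Sigma_j)_{j\ge1}$ be the i.i.d.\ copies of $(\sigma,\Sigma)$ given by its excursions from $0$. Put
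\[
s_j=\sum_{i\le j}\sigma_i,\qquad u_j=\sum_{i\le j}\Sigma_i,\qquad\nu(y)=\max\{j:s_j\le y\}.
\]
A zero of $\zeta^x$ corresponds to an edge crossed exactly once by time $T_x$. Thus $T_x-T_{x-s_j}=u_j$ whenever $s_j\le x$, and the walk never steps back over such an edge before $T_x$. It follows that, for $0\le y\le x$,
\begin{equation}\label{eq:renew}
u_{\nu(y)}\le T_x-T_{x-y}\le u_{\nu(y)+1},\qquad\max_{k\le T_x}(S_k^+-X_k^+)\le\max_{j\le\nu(x)+1}\sigma_j .
\end{equation}

\medskip\noindent\textbf{Transience.}
If $\gamma>1$, then $\EE_0\sigma<\infty$, so $\zeta$ is positive recurrent. The number of returns of $X^+$ to $0$ before $T_x$ is $\zeta^x_{x-1}$, which is therefore tight in $x$. So $X^+$ visits $0$, and hence every site, finitely often.

\medskip\noindent\textbf{The case $1\le\gamma\le2$.}
By Proposition~\ref{pr:tails}, $\EE_0[\sigma\wedge x]$ is slowly varying. Put $r(x)=x/\EE_0[\sigma\wedge x]$. The weak law \cite[Theorem 8.8.1]{BGT87} gives $s_{tr(x)}/x\to t$ in probability, and by monotonicity this is locally uniform in $t$. So, in probability,
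\[
\nu(tx)/r(x)\to t,\qquad x^{-1}\max_{j\le\nu(x)+1}\sigma_j\to0 .
\]
The tail of $\Sigma$ is regularly varying with index $-\gamma/2$. Hence there is a function $g$, regularly varying with index $2/\gamma$, such that $(u_{jt}/g(j))_{t\ge0}\Rightarrow\mathcal S$. For $\gamma=2$ this is the same weak law.

Apply \eqref{eq:renew} with $Kx$ in place of $x$. The finite-dimensional distributions of $(T_{tx}/g(r(x)))_{t\le K}$ converge to those of $(\mathcal S_K-\mathcal S_{K-t})_{t\le K}$, which are those of $\mathcal S$. Let $c_n$ be an asymptotic inverse of $g\circ r$. It is regularly varying with index $\gamma/2$.

Since $\{S_k^+\ge x\}=\{T_x\le k\}$, the finite-dimensional distributions of $S^+_{nt}/c_n$ converge to those of $\mathcal L$. These processes are monotone and $\mathcal L$ is continuous, so they converge in $D([0,\infty))$. The second part of \eqref{eq:renew} now gives
\begin{equation}\label{eq:half}
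(X^+_{\fl{nt}}/c_n)_{t\ge0}\Longrightarrow\mathcal L .
\end{equation}

\medskip\noindent\textbf{The case $\gamma>2$.}
Now $\EE_0\sigma^2$ and $\EE_0\Sigma$ are finite. Put $v=\EE_0\sigma/\EE_0\Sigma\in(0,1)$ and $\Xi_j=\Sigma_j-\sigma_j/v$. The $\Xi_j$ are centered. They are nondegenerate, because $\Sigma$ is not constant on $\{\sigma=2\}$. By Proposition~\ref{pr:tails},
\[
\PP(\Xi_1>x)\sim\PP_0(\Sigma>x),\qquad\PP(\Xi_1<-x)=o(\PP_0(\Sigma>x)).
\]
Also $\nu(y)/y\to1/\EE_0\sigma$. So there is a sequence $d_n\ge c\sqrt n$, regularly varying with index $1/\alpha$, such that $(d_n^{-1}\sum_{j\le\nu(nt)}\Xi_j)_{t\ge0}$ converges in $D([0,\infty))$ to a centered $\alpha$-stable L\'evy process $\mathcal Y$ without negative jumps.

By \eqref{eq:renew},
\begin{equation}\label{eq:err}
\Bigl|T_x-T_{x-y}-y/v-\sum_{j\le\nu(y)}\Xi_j\Bigr|\le\Sigma_{\nu(y)+1}/v .
\end{equation}
Summing over the value of $s_{\nu(y)}$ gives $\PP(\Sigma_{\nu(y)+1}>L)\le\EE_0[\sigma;\Sigma>L]$. So the right side of \eqref{eq:err} is tight in $y$. Reversing time as before, we find that $((T_{x_i}-x_i/v)/d_n)_i\Rightarrow(\mathcal Y_{t_i})_i$ for any finitely many sequences with $x_i/n\to t_i$.

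Apply this with $x_i=\lceil vnt_i+y_id_n\rceil$, and use $\{S^+_k\ge x\}=\{T_x\le k\}$. The finite-dimensional distributions of $(S^+_{nt}-vnt)/d_n$ then converge to those of $-v\mathcal Y_{vt}$. Since $\EE_0\sigma^2<\infty$, we have $\max_{j\le n}\sigma_j=o(\sqrt n)$ in probability. By \eqref{eq:renew} we may therefore replace $S^+$ by $X^+$.

If $\gamma\ge4$, then $\mathcal Y$ is continuous. So $\max_{j\le n}|\Xi_j|$, and with it $\max_{j\le n}\Sigma_j$, is $o(d_n)$ in probability. By \eqref{eq:err}, $(T_{nt}-nt/v)/d_n$ converges to $\mathcal Y$ in $D([0,\infty))$. We also have $T_{S_k^+}\le k<T_{S_k^++1}$, and $S^+_{nt}/n\to vt$ locally uniformly in probability. A random time change gives the functional convergence.

\medskip\noindent\textbf{The normalizations.}
Under \eqref{eq:rate}, $\PP_0(\sigma>x)\sim cx^{-\gamma}$ and $\PP_0(\Sigma>x)\sim c'x^{-\gamma/2}$. Up to constant factors, $r(x)$ is then asymptotic to $x/\log x$ for $\gamma=1$ and to $x$ for $\gamma>1$. Likewise $g(j)$ is asymptotic to $j^{2/\gamma}$ for $\gamma<2$ and to $j\log j$ for $\gamma=2$. Inverting $g\circ r$ gives the stated $c_n$. The stated $d_n$ are the classical normalizations for a tail $c'x^{-\gamma/2}$.

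\subsection{The Walk on $\mathbb Z$}
Every return of $X$ to $0$ is a return of one of the two half-line walks. This proves (a).

For an integer $z\ge1$, let $\chi_z=\sgn X_{H_z}$. This is a symmetric sign that depends only on the urns in $(-z,z)$. Let $\widetilde X$ be the half-line walk built from the urns at $\chi_z(z+1),\chi_z(z+2),\dots$, reflected if $\chi_z=-1$. Then $\widetilde X$ is a copy of $X^+$ independent of $\chi_z$. Let $J_k$ count those of the first $k$ steps of $X$ that use edges in $[-z,z]$. Until the first return of $X$ to $0$ after $H_z$, we have $\widetilde X_{k-J_k}=(\chi_zX_k-z)^+$, and so
\begin{equation}\label{eq:couple}
|\chi_zX_k-\widetilde X_{k-J_k}|\le z .
\end{equation}

For (c), fix $z$. By (a), $J_\infty<\infty$ almost surely, and the probability of a return to $0$ after $H_z$ tends to $0$ as $z\to\infty$. If there is no such return, \eqref{eq:couple} gives $\sup_k\bigl||X_k|-\widetilde X_k\bigr|\le z+J_\infty$. So (c) follows from the half-line result.

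For (b), fix $t>\varepsilon>0$. The process $\mathcal L$ is non-decreasing. So by \eqref{eq:half} we can choose $z=z_n=o(c_n)$ such that $\PP(\max_{k\le nt}(S_k^+-X_k^+)\ge z)\to0$. Since $\mathcal L_\varepsilon>0$, the probability that $X^+$ visits $[0,z]$ during $[\varepsilon n,nt]$ also tends to $0$. The same statements hold on the negative half-line.

Hence, with probability tending to one, $X$ does not return to $0$ during $(H_z,nt]$, and $J_{nt}\le2\varepsilon n+2$. As $\varepsilon$ is arbitrary and $\mathcal L$ is continuous, \eqref{eq:half} and \eqref{eq:couple} give
\[
c_n^{-1}\max_{k\le nt}|X_k-\chi_z\widetilde X_k|\to0\quad\text{in probability}.
\]
This proves (b). The normalizations are those of the half-line walk, so (d) follows as well. \qed

\end{document}
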